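# Free topological groups in varieties and the free locally convex space on the unit interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nontrivial variety of groups we describe the spaces $X$ whose free topological group in that variety embeds into the free topological group of the unit interval $I$ in the same variety. The answer does not depend on the variety, and it also holds for free topological vector spaces. We then prove that the free locally convex space $L(X)$ embeds into $L(I)$ if and only if $X$ is a strongly countable-dimensional metrizable compactum. For these spaces $C_p(X)$ is a linear quotient of $C_p(I)$; for all other spaces it is not even a uniformly continuous image of $C_p(I)$. This settles questions of Levin, of Gartside and Feng, and of Górak, Krupski and Marciszewski. The embeddings come from a single general position lemma, which yields a superposition theorem of Kolmogorov type in infinite dimensions.

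## §1. Introduction

Which free objects of topological algebra can be found inside the free object of the same kind over the interval $I=[0,1]$? For the free topological group $F(X)$ and the free abelian topological group $A(X)$, the answer was given by Leiderman, Morris and Pestov.

**Theorem 1.1 [15].** *Each of the embeddings $A(X)\hookrightarrow A(I)$ and $F(X)\hookrightarrow F(I)$ exists if and only if $X$ is a $k_\omega$-space whose compact subspaces are metrizable and finite-dimensional.* ∎

The two halves have unrelated proofs. The non-abelian one rests on [12], and the abelian one on Kolmogorov's superposition theorem [13] and linear duality. We know of no such result for any other variety of groups. For free topological vector spaces, it is known that $V(\mathbb R)$ and $V(I^n)$ embed into $V(I)$ [5, 14].

For free locally convex spaces the problem has remained open. It is equivalent to asking when $C_p(X)$ is a continuous linear image of $C_p(I)$ [16, Problem 4.4]. Finite-dimensional metrizable compacta have this property [15]. The 1992 preprint of [15] asserts that no other $k_\omega$-spaces do, but the published version records infinite-dimensional examples due to Levin and Sternfeld. The strongest results we know are the following.

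**Theorem 1.2 (Levin [16]).** *If $X$ is a finite-dimensional metrizable compactum, there is an open continuous linear surjection $C_p(I)\to C_p(X)$.* ∎

A space is *strongly countable-dimensional* if it is a countable union of closed finite-dimensional subspaces. A metrizable compactum of this kind is exhausted by repeatedly removing the union of all open finite-dimensional subsets. The ordinal number of steps is its *fd-height*.

**Theorem 1.3 (Gartside and Feng [6]).**

*(a) If $X$ is a metrizable compactum of finite fd-height, then $C_p(X)$ is a continuous linear image of $C_p(I)$.*

*(b) If $C_p(X)$ is a continuous linear image of $C_p(I)$, then $X$ is a strongly countable-dimensional metrizable compactum.*

*(c) If $C_p(X)$ is a continuous linear image of $C_p(\mathbb R)$, then $X$ is a strongly countable-dimensional submetrizable $k_\omega$-space.* ∎

Gartside and Feng tentatively conjectured that finite fd-height is necessary. The gap between (a) and (b) was later closed for a class of nonlinear maps.

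**Theorem 1.4 (Górak, Krupski and Marciszewski [7]).** *If $X$ is a strongly countable-dimensional metrizable compactum, then $C_p(X)$ is a uniformly continuous image of $C_p(I)$. The converse holds provided that, for some constant $c$, every $f\in C(X)$ has a preimage of norm at most $c\|f\|$.* ∎

They asked whether the proviso can be removed. A hypothesis of the same kind appears in [3].

In this paper we extend Theorem 1.1 to every nontrivial variety of groups and to topological vector spaces (Theorem 4.1). We then solve the locally convex problem, both for $I$ and for $\mathbb R$ (Theorems 4.2 and 4.3). It turns out that Theorem 1.2 holds for all strongly countable-dimensional metrizable compacta, so the conjecture of Gartside and Feng is false. The proviso in Theorem 1.4 is unnecessary. No induction on fd-height is used.

Several ideas are borrowed. The category approach to superpositions is due to Hedberg [9] and Kahane [11]. Lemma 3.1 adapts the classical general position argument of dimension theory. Words whose later blocks cancel on earlier compact sets occur in [15, Lemma 3.4]. The minimization in Lemma 3.5 resembles Hrushovski's predimension argument [10]. Lemma 3.6 uses a bounded, approximate variant of Gul'ko's supports [8], which also underlie [7].

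## §2. Preliminaries

All spaces are Tychonoff, all vector spaces are real, and function norms are supremum norms. A *$k_\omega$-decomposition* of $X$ is an increasing cover by compact sets $X_n$ such that a set is closed whenever it meets every $X_n$ in a closed set. Every compact subset of $X$ then lies in some $X_n$. A *$k_\omega$-space* is a space with such a decomposition.

**Definition 2.1.** Let $\mathfrak V$ be a nontrivial variety of groups. The *free topological $\mathfrak V$-group* $F_{\mathfrak V}(X)$ is the Hausdorff topological group in $\mathfrak V$ that is universal for continuous maps from $X$ to Hausdorff topological groups in $\mathfrak V$. The *free topological vector space* $V(X)$ and the *free locally convex space* $L(X)$ are defined by the corresponding universal properties. ∎

Throughout, $G$ stands for one of the functors $F_{\mathfrak V}$ or $V$. We use multiplicative notation. When $G=V$, products are to be read as sums, subgroups as linear subspaces, and homomorphisms as linear maps.

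For $K\subset X$, let $G_m(K)$ be the set of products of at most $m$ elements of $K\cup K^{-1}$. When $G=V$, it is the set of sums of at most $m$ terms $cx$ with $x\in K$ and $|c|\le m$. This set is compact if $K$ is.

**Theorem 2.2 [20, 18, 17, 4].** *The space $X$ is topologically embedded in $G(X)$ and is an algebraically free basis of it. If $Y$ is compact, the sets $G_m(Y)$ form a $k_\omega$-decomposition of $G(Y)$.* ∎

For $F_{\mathfrak V}(Y)$ the last assertion follows from the case of $F(Y)$, of which $F_{\mathfrak V}(Y)$ is a Hausdorff quotient.

Write $\langle E\rangle$ for the subgroup generated by $E\subset X$. The retraction killing the letters outside $E'$ shows that $\langle E\rangle\cap\langle E'\rangle=\langle E\cap E'\rangle$. So every $a\in G(X)$ has a *support* $\operatorname{supp}a$, the least finite set $E$ with $a\in\langle E\rangle$.

The space $C_p(X)$ is $C(X)$ with the pointwise topology. It is in duality with $L(X)$, whose elements we regard as finitely supported measures. We write $L_p(X)$ for $L(X)$ with the weak topology.

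**Theorem 2.3.** *Let $X,Y$ be $k_\omega$-spaces and let $T:C_p(Y)\to C_p(X)$ be a continuous linear surjection.*

*(a) The adjoint $T^*$ embeds $L_p(X)$ into $L_p(Y)$, and $L(X)$ into $L(Y)$.*

*(b) The map $T$ is open if and only if $T^*(L(X))$ is closed in $L(Y)$, and this holds if and only if $T^*(L(X))$ contains every element of $L(Y)$ that annihilates $\ker T$.* ∎

The second embedding in (a) is [15, Lemma 3.2]. The rest is the theory of dual pairs [19, Chapter IV].

**Theorem 2.4 (Uspenskii [21]; see [7, Theorem 3.5]).** *If $Y$ is a metrizable compactum and $C_p(X)$ is a uniformly continuous image of $C_p(Y)$, then $X$ is a metrizable compactum.* ∎

**Theorem 2.5 (Dugundji [1]).** *If $K$ is a closed subset of a metrizable space $Y$, there is a continuous linear extension operator $C_p(K)\to C_p(Y)$.* ∎

We use three facts about a metrizable compactum $K$ [2].

- If $K$ is a countable union of closed sets of dimension at most $d$, then $\dim K\le d$ (the sum theorem).
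- If $K$ has a continuous finite-to-one map into a metrizable compactum $M$, then $\dim K\le\dim M$ (Hurewicz's theorem).
- If $\dim K\le d$, every continuous map $K\to\mathbb R^n$ is a uniform limit of continuous maps whose images lie in finite unions of simplices of dimension at most $d$.

## §3. Auxiliary constructions

Let $X$ be the union of an increasing sequence of finite-dimensional metrizable compacta $X_k$, $k\geq1$. By repeating terms and inserting empty ones, we arrange that $\dim X_k\le k$. Put $X_0=\varnothing$ and
$$k(x)=\min\{k:x\in X_k\}.$$

Fix an integer $q\ge2$. Let $\Omega=\{0,\dots,q-1\}^{\mathbb N}$, with the uniform product probability measure $\lambda$. A *$k$-cell* is a subset of $\Omega$ obtained by prescribing the first $k$ coordinates. There are $q^k$ such cells, each of measure $q^{-k}$.

Let $\mathcal A$ be the Banach space of bounded continuous functions $\varphi:X\times\Omega\to\mathbb R$ such that, for each $x$, the function $\varphi(x,\cdot)$ is constant on every $k(x)$-cell. A *cell over $x$* is a pair $(x,P)$ with $P$ a $k(x)$-cell. We write $\varphi(x,P)$ for the corresponding value.

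**Lemma 3.1.** *There is a dense $G_\delta$ set $\mathcal R\subset\mathcal A$ with the following property. If $\varphi\in\mathcal R$, $E\subset X$ is finite, and $\Lambda$ is a set of cells over points of $E$, then*
$$|\varphi(\Lambda)\setminus\mathbb Q|\ \ge\ |\Lambda|-\sum_{x\in E}k(x).\tag{1}$$

*Proof.* Each layer $X_k\setminus X_{k-1}$ is locally compact and second countable. In each layer fix a countable family of compact sets containing a neighbourhood base at every point.

Take pairwise disjoint members $K_i\subset X_{k_i}\setminus X_{k_i-1}$, $1\le i\le n$, of these families. Put $d=\sum k_i$ and $N=\sum q^{k_i}$. Every $\varphi\in\mathcal A$ defines maps
$$\varphi_i:K_i\to\mathbb R^{q^{k_i}},\qquad \varphi_i(x)=(\varphi(x,P))_P .$$
Let $M\subset\mathbb R^N$ be an affine subspace of codimension greater than $d$, defined by equations with rational coefficients. By compactness, the condition
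$$M\cap\prod_{i=1}^n\varphi_i(K_i)=\varnothing\tag{2}$$
defines an open subset of $\mathcal A$. We show that this subset is dense.

Given $\varphi$, approximate each $\varphi_i$ by a map $\psi_i$ into a finite union of simplices of dimension at most $k_i$. The algebraic difference $M-\prod\psi_i(K_i)$ lies in finitely many affine subspaces of dimension at most $\dim M+d<N$. So, after adding arbitrarily small constant vectors to the $\psi_i$, the product $\prod\psi_i(K_i)$ misses $M$.

Choose pairwise disjoint open sets $U_i\supset K_i$ with $U_i\cap X_{k_i-1}=\varnothing$. Extend the $P$-th coordinate of $\psi_i-\varphi_i$, without increasing its norm, to a continuous function $e_{i,P}$ on $X$ vanishing off $U_i$. If $e_{i,P}(x)\ne0$, then $k(x)\ge k_i$. Hence
$$\varphi(x,\omega)+\sum_{i,P}e_{i,P}(x)\mathbf 1_P(\omega)$$
belongs to $\mathcal A$. It is close to $\varphi$ and satisfies (2).

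Let $\mathcal R$ be the intersection of these countably many dense open sets. Given $\varphi\in\mathcal R$, $E$ and $\Lambda$, enclose the points of $E$ in pairwise disjoint sets $K_i$. Consider the vector of values of $\varphi$ on all cells over $E$. It satisfies two kinds of equations: coordinates in $\Lambda$ with rational values equal those values, and coordinates in $\Lambda$ with the same irrational value equal each other. These equations define a rational affine subspace of codimension $|\Lambda|-|\varphi(\Lambda)\setminus\mathbb Q|$. By (2), this codimension is at most $\sum_{x\in E}k(x)$. ∎

Apply (1) to the cells over a single point on which $\varphi$ is rational. This gives
$$\lambda\{\omega:\varphi(x,\omega)\in\mathbb Q\}\le k(x)q^{-k(x)}\le 1/q\qquad(\varphi\in\mathcal R,\ x\in X).\tag{3}$$

**Lemma 3.2.** *If the sets $X_k$ form a $k_\omega$-decomposition of $X$, then $G(X)$ embeds into $G(I)$ as a closed subgroup.*

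*Proof.* Take $q=5$ and $\varphi\in\mathcal R$. Let $J$ be a nondegenerate compact interval containing the range of $\varphi$. For $k\ge1$ and $1\le i\le4$, let $\omega_{k,i}\in\Omega$ have $i$ in the $k$-th place and zeros elsewhere. Regard $t_{k,i}(x)=\varphi(x,\omega_{k,i})$ as a generator of $G(J)$, and put
$$w(x)=\prod_{k=1}^{k(x)}t_{k,1}(x)\,t_{k,2}(x)^{-1}\,t_{k,3}(x)\,t_{k,4}(x)^{-1}.$$
For $k>k(x)$ the four letters $t_{k,i}(x)$ coincide, so the corresponding block would be trivial. Thus on $X_m$ the map $w$ is the product of the first $m$ blocks. It follows that $w$ is continuous, and it extends to a continuous homomorphism $W:G(X)\to G(J)$.

Let $E\subset X$ be finite and put $s=\sum_{x\in E}k(x)$. The words $w(x)$, $x\in E$, taken as written, have $4s$ positions in all. These positions correspond to distinct cells, so by (1) they contain at least $3s$ distinct letters. Consequently:

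$(*)$ *At least $2s$ letters occur exactly once in the family of words $w(x)$, $x\in E$.*

*Injectivity.* By $(*)$, some point of a nonempty finite set $E$ owns a letter occurring only once. Remove that point and repeat. Reversing the order of removal, we obtain an enumeration $E=\{x_1,\dots,x_n\}$ and letters $t_1,\dots,t_n$ such that $t_i$ occurs exactly once in $w(x_i)$ and does not occur in $w(x_j)$ for $j<i$.

Define an abstract homomorphism $R:G(J)\to G(X)$ as follows. Send all letters other than $t_1,\dots,t_n$ to the identity $e$. We have $w(x_i)=u\,t_i^{\pm1}v$, where $u$ and $v$ contain no $t_j$ with $j\ge i$. So we can define $R(t_i)$ successively by
$$R(t_i)^{\pm1}=R(u)^{-1}x_iR(v)^{-1}.$$
Then $RW$ is the identity on $\langle E\rangle$. Since $E$ was arbitrary, $W$ is injective.

If the words $w(x)$, $x\in E$, have length at most $\ell$, induction also shows that $R(t_i)$ is a product of at most $\ell^i$ elements of $E\cup E^{-1}$.

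*Closedness.* Suppose $W(a)\in G_m(J)$, and put $E=\operatorname{supp}a$. We claim that every letter $t$ counted in $(*)$ belongs to $\operatorname{supp}W(a)$.

Suppose it does not, and let $w(x)$ be the word containing $t$. Since $t$ occurs there once, there is an abstract endomorphism of $G(J)$ that fixes all other letters and sends $w(x)$ to $e$. It fixes $W(a)$ and every $w(y)$ with $y\in E\setminus\{x\}$. Hence $W(a)\in W(\langle E\setminus\{x\}\rangle)$. By injectivity $a\in\langle E\setminus\{x\}\rangle$, a contradiction.

Thus $2s\le m$. In particular $|E|\le m$ and $E\subset X_m$, and we may take $\ell=2m$. Since $a=R(W(a))$, we get
$$W^{-1}(G_m(J))\subset G_{m'}(X_m),\qquad m'=m(2m)^m.$$
The set on the right is compact. So for every closed $A\subset G(X)$, each intersection $W(A)\cap G_m(J)$ is compact. By Theorem 2.2, $W(A)$ is closed. Thus $W$ is a closed embedding. ∎

**Lemma 3.3.** *Each $G_m(I)$ is a finite-dimensional metrizable compactum.*

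*Proof.* It is a Hausdorff continuous image of a metrizable compactum, hence metrizable.

In the group case, let $a\in G_m(I)$ have support $t_1<\dots<t_s$. Killing the other letters gives $a=u(t_1,\dots,t_s)$ for a word $u$ of length at most $m$, with $s\le m$. Permutations of $I$ induce abstract automorphisms of $G(I)$. Therefore the value of $u$ at any increasing $s$-tuple has exactly that tuple as its support. So $u$ defines a continuous injection on the $\sigma$-compact set of increasing $s$-tuples. There are finitely many such words, so $G_m(I)$ is a countable union of compacta of dimension at most $m$.

In $V(I)$, the elements with support of size $s\le m$ are parametrized continuously and injectively, by their supports and nonzero coefficients, by a $\sigma$-compact subset of $\mathbb R^{2s}$.

In both cases the sum theorem applies. ∎

In the next two lemmas $X$ is a strongly countable-dimensional metrizable compactum and $q\ge8$. For $\varphi\in\mathcal A$ and a continuous function $g$ defined on the range of $\varphi$, put
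$$T_\varphi g(x)=\int_\Omega g(\varphi(x,\omega))\,d\lambda(\omega)=q^{-k(x)}\sum_P g(\varphi(x,P)).$$
The integral shows that $T_\varphi g$ is continuous. The finite sum shows that $T_\varphi$ is continuous for the pointwise topologies.

**Lemma 3.4.** *There are $\varphi\in\mathcal R$ and a nondegenerate compact interval $J$ containing its range such that every $f\in C(X)$ equals $T_\varphi g$ for some $g\in C(J)$ with $\|g\|\le(1-6/q)^{-1}\|f\|$.*

*Proof.* For $f\in C(X)$ of norm one, let
$$\mathcal U_f=\{\varphi\in\mathcal A:\ \|f-T_\varphi g\|<5/q\ \text{ for some } g\in C(\mathbb R)\text{ with }\|g\|\le1\}.$$
This set is open, because each $g$ is uniformly continuous on bounded intervals. To prove that it is dense, it suffices to approximate a given $\varphi\in\mathcal R$.

Choose a rational number $0<\eta<1/(2q)$ and put $D=\eta\mathbb Z$. The function $(x,\omega)\mapsto f(x)$ lies in $\mathcal A$, so there is $\psi\in\mathcal R$ with $|\psi(x,\omega)-f(x)|<\eta$ everywhere. For $r>0$ let $B_x$ be the set of those $\omega$ for which $\varphi(x,\omega)$ or $\psi(x,\omega)$ is at distance less than $r$ from $D$. We claim that, for some $0<r<\eta/2$,
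$$\lambda(B_x)\le2/q\qquad\text{for all }x\in X.\tag{4}$$

Indeed, fix $x$. By (3), the set $C_x$ on which $\varphi(x,\cdot)$ or $\psi(x,\cdot)$ is rational has measure at most $2/q$. It is a finite union of cells, hence clopen. By compactness of $\Omega\setminus C_x$, there is a neighbourhood $O_x$ of $x$ such that both functions stay at a positive distance from $D$ on $O_x\times(\Omega\setminus C_x)$. Finitely many sets $O_x$ cover $X$, and (4) follows.

Let $\sigma:\mathbb R\to\mathbb R$ be the continuous function that equals $j\eta$ on $[j\eta+r,(j+1)\eta-r]$, $j\in\mathbb Z$, and is affine on the gaps. Then $|\sigma(t)-t|\le\eta$. For an irrational $0<\theta<\eta$ put
$$\varphi'=\sigma\circ\varphi+\theta\,(\sigma\circ\psi).$$
This function belongs to $\mathcal A$, and $\|\varphi'-\varphi\|\le3\eta$.

If $\omega\notin B_x$, then
$$\varphi'(x,\omega)=a+\theta b,\qquad a,b\in D,\quad |b-f(x)|<2\eta .$$
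Only finitely many pairs $(a,b)$ arise, and $a+\theta b$ determines $b$ because $\theta$ is irrational. Choose a continuous $g:\mathbb R\to[-1,1]$ whose value at each of these points $a+\theta b$ is the point of $[-1,1]$ nearest to $b$. Then $|g(\varphi'(x,\omega))-f(x)|$ is less than $2\eta$ off $B_x$ and at most $2$ on $B_x$. By (4),
$$\|f-T_{\varphi'}g\|\le2\eta+4/q<5/q.$$
Since $\eta$ can be arbitrarily small, $\mathcal U_f$ is dense.

By Baire's theorem, choose $\varphi\in\mathcal R$ lying in $\mathcal U_f$ for all $f$ in a countable dense subset of the unit sphere of $C(X)$. Let $J$ contain the range of $\varphi$. For every $f\in C(X)$ there is now $g\in C(J)$ with
$$\|g\|\le\|f\|,\qquad \|f-T_\varphi g\|\le(6/q)\|f\|.$$
Apply this to the successive remainders and sum the resulting series. ∎

**Lemma 3.5.** *The surjection $T=T_\varphi:C_p(J)\to C_p(X)$ of Lemma 3.4 is open.*

*Proof.* Let $\mu_x$ be the image of $\lambda$ under $\varphi(x,\cdot)$. The Banach space adjoint of $T$ acts on signed Radon measures by $(T^*\nu)(B)=\int\mu_x(B)\,d\nu(x)$. Lemma 3.4 gives
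$$\|T^*\nu\|\ge(1-6/q)\|\nu\|.\tag{5}$$

Let $\xi$ be a measure supported on a finite set $S\subset J$ and annihilating $\ker T$. Since $T$ is a surjection of Banach spaces, $\xi=T^*\nu$ for some signed Radon measure $\nu$ on $X$. By Theorem 2.3(b), it suffices to show that $\nu$ has finite support.

For finite $E\subset X$ put
$$\Delta(E)=|S\cup\varphi(E\times\Omega)|-\sum_{x\in E}\bigl(q^{k(x)}-k(x)\bigr).$$
By (1), this is a nonnegative integer. Choose $E$ minimizing $\Delta$, and put $S'=S\cup\varphi(E\times\Omega)$.

If $x\notin E$, the inequality $\Delta(E\cup\{x\})\ge\Delta(E)$ says that $\varphi(x,\cdot)$ takes at least $q^{k(x)}-k(x)$ values outside $S'$. So at most $k(x)$ cells over $x$ are sent into $S'$, and
$$\mu_x(S')\le k(x)q^{-k(x)}\le 1/q\qquad(x\notin E).$$

Let $\nu'$ be the restriction of $\nu$ to $X\setminus E$. The measure $T^*\nu'=\xi-\sum_{x\in E}\nu(\{x\})\mu_x$ is concentrated on $S'$. Therefore
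$$\|T^*\nu'\|\le\int\mu_x(S')\,d|\nu'|(x)\le\|\nu'\|/q.$$
As $q\ge8$, comparison with (5) gives $\nu'=0$. ∎

The last lemma is independent of the preceding constructions.

**Lemma 3.6.** *Let $X,Y$ be metrizable compacta and let $\Phi:C_p(Y)\to C_p(X)$ be a uniformly continuous surjection. Then $X$ is a countable union of compact sets, each of which admits a continuous finite-to-one map into a finite power of $Y$.*

*Proof.* By Baire's theorem in the Banach space $C(X)$, there is a ball $B=\{g\in C(Y):\|g\|\le n\}$ such that the norm closure of $\Phi(B)$ contains a closed ball, say with centre $f_0$ and radius $r>0$.

Below, $\alpha,\beta,\gamma,\delta$ are positive rationals. Call a finite set $K\subset Y$ an *$(\alpha,\delta)$-support* of $x\in X$ if
$$g,h\in B,\quad |g-h|<\delta\text{ on }K\quad\Longrightarrow\quad|\Phi(g)(x)-\Phi(h)(x)|\le\alpha.$$
Call it an *$\alpha$-support* if this holds for some $\delta$. A finite superset of a support is a support with the same parameters. We need three further properties.

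(a) *Every $x$ has an $\alpha$-support for every $\alpha$.* This follows from uniform continuity.

(b) *The set of $(x,y_1,\dots,y_m)\in X\times Y^m$ such that $\{y_1,\dots,y_m\}$ is an $(\alpha,\delta)$-support of $x$ is closed.* Indeed, a failure is witnessed by two functions and finitely many strict inequalities.

(c) *If $K$ is an $(\alpha,\delta)$-support and $K'$ is a $\beta$-support of $x$, then $K\cap K'$ is an $(\alpha+\beta,\delta)$-support of $x$.* To see this, let $g,h\in B$ satisfy $|g-h|<\delta$ on $K\cap K'$. Choose $u\in B$ equal to $h$ on $K'$ and to $g$ on $K\setminus K'$. Then $|\Phi(g)(x)-\Phi(u)(x)|\le\alpha$ and $|\Phi(u)(x)-\Phi(h)(x)|\le\beta$.

We show that every nonempty closed set $Z\subset X$ has a nonempty relatively open subset with a continuous finite-to-one map into some $Y^m$.

Fix a countable family $\mathcal N$ of closed subsets of $Y$ containing a neighbourhood base at each point. For $N_1,\dots,N_m\in\mathcal N$, $m\geq0$, let $Z(N_1,\dots,N_m;\alpha,\delta)$ be the set of $x\in Z$ having an $(\alpha,\delta)$-support $\{y_1,\dots,y_m\}$ with $y_i\in N_i$. These countably many sets are closed, by (b) and compactness. By Baire's theorem there is $x_0\in Z$ lying on the relative boundary of none of them.

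Among all $\alpha$-supports of $x_0$ with $\alpha<r$, choose one of least cardinality. Say it is the $(\alpha,\delta)$-support $\{y_1,\dots,y_m\}$. Choose $\beta$ with $\alpha+\beta<r$, and a $(\beta,\gamma)$-support $\{y_1,\dots,y_p\}$ of $x_0$ containing it, listed without repetitions. Choose pairwise disjoint $N_i\in\mathcal N$ with $y_i\in N_i$. By the choice of $x_0$, there is an open neighbourhood $U$ of $x_0$ in $Z$ with
$$U\subset Z(N_1,\dots,N_m;\alpha,\delta)\cap Z(N_1,\dots,N_p;\beta,\gamma).$$
The points having an $(\alpha+\beta,\delta)$-support with fewer than $m$ elements form a closed set, by (b). This set omits $x_0$, by minimality. Shrink $U$ so that it misses this set.

Let $x\in U$, and fix a $(\beta,\gamma)$-support $\{z'_1,\dots,z'_p\}$ of $x$ with $z'_i\in N_i$. Let $\{z_1,\dots,z_m\}$ be any $(\alpha,\delta)$-support of $x$ with $z_i\in N_i$. By (c), the intersection of these two supports has at least $m$ elements. Hence $z_i=z'_i$ for all $i\le m$. Thus the tuple $z(x)=(z_1,\dots,z_m)$ is uniquely determined by $x$. By (b), the map $z:U\to N_1\times\dots\times N_m$ has a closed graph. Its target is compact, so it is continuous.

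Suppose $z$ takes the same value $(z_1,\dots,z_m)$ at distinct points $x_1,\dots,x_l$. For each $\varepsilon\in\{-1,1\}^l$, the choice of $B$ provides $g_\varepsilon\in B$ with
$$|\Phi(g_\varepsilon)(x_j)-f_0(x_j)-\varepsilon_jr|<r/2\qquad(1\le j\le l).$$
For $\varepsilon\ne\varepsilon'$, the functions $\Phi(g_\varepsilon)$ and $\Phi(g_{\varepsilon'})$ differ by more than $r>\alpha$ at some $x_j$. So $g_\varepsilon$ and $g_{\varepsilon'}$ differ by at least $\delta$ at some $z_i$. It follows that $2^l\le(2n/\delta+1)^m$. Hence $z$ is finite-to-one.

Finally, let $O$ be the union of all open subsets of $X$ that are countable unions of compact sets of the required kind. By the Lindelöf property, $O$ is itself such a union. If $O\ne X$, apply the above to $Z=X\setminus O$. The resulting set $U$ is $\sigma$-compact and $O\cup U$ is open, which contradicts the definition of $O$. ∎

## §4. Main results

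**Theorem 4.1.** *Let $G=F_{\mathfrak V}$ for any nontrivial variety of groups $\mathfrak V$, or let $G=V$. For a Tychonoff space $X$ the following are equivalent.*

*(i) $G(X)$ embeds into $G(I)$ as a topological subgroup (a topological vector subspace, if $G=V$).*

*(ii) There is such an embedding with closed image.*

*(iii) $X$ is homeomorphic to a closed subspace of $G(I)$.*

*(iv) $X$ is a $k_\omega$-space whose compact subspaces are metrizable and finite-dimensional.*

*Proof.* (iv)⇒(ii) is Lemma 3.2, and (ii)⇒(i) is trivial. (iii)⇒(iv) follows from Theorem 2.2 and Lemma 3.3.

(i)⇒(iii). We first find an object $H$ of the relevant class with an invariant metric and an isometric embedding $j:[0,\infty)\to H$. If $G=V$, take $H=\mathbb R$. Otherwise $\mathfrak V$ contains a cyclic group $C$ of prime order. Let $H\in\mathfrak V$ be the group of right-continuous step functions $[0,\infty)\to C$ with bounded support. The distance between two functions is the measure of the set where they differ. Let $j(t)$ equal a fixed generator of $C$ on $[0,t)$ and the identity elsewhere.

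Identify $G(X)$ with a subgroup of $G(I)$, and suppose $p\in\overline X\setminus X$. The space $G(I)$ is a countable union of metrizable compacta, hence perfectly normal. So some continuous $\rho:G(I)\to[0,1]$ vanishes exactly at $p$. The function $f=1/\rho$ is continuous on $X$, and $j\circ f$ extends to a continuous homomorphism $\pi:G(X)\to H$.

Choose a neighbourhood $U$ of the identity in $G(I)$ such that $\pi(U\cap G(X))$ lies in the unit ball of $H$. Choose a neighbourhood $O$ of $p$ with $O^{-1}O\subset U$. Then $|f(x)-f(y)|\le1$ for all $x,y\in O\cap X$. But $f$ is unbounded on $O\cap X$. Hence $X$ is closed in $G(I)$. ∎

Theorem 1.1 consists of two cases of this result. The other cases include free Boolean groups, free nilpotent or solvable groups of a given class, and free groups of a given exponent.

**Theorem 4.2.** *For a Tychonoff space $X$ the following are equivalent.*

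*(i) $L(X)$ embeds into $L(I)$ as a locally convex subspace.*

*(ii) $L(X)$ embeds into $L(I)$ as a closed locally convex subspace.*

*(iii) $L_p(X)$ embeds into $L_p(I)$ as a locally convex subspace.*

*(iv) There is an open continuous linear surjection $C_p(I)\to C_p(X)$.*

*(v) There is a continuous linear surjection $C_p(I)\to C_p(X)$.*

*(vi) There is a uniformly continuous surjection $C_p(I)\to C_p(X)$.*

*(vii) $X$ is homeomorphic to a compact subspace of $L(I)$.*

*(viii) $X$ is a strongly countable-dimensional metrizable compactum.*

*Proof.* By Lemmas 3.4 and 3.5, (viii) implies (iv). By Theorem 2.3 it then implies (ii) and (iii) as well.

The implications (ii)⇒(i) and (iv)⇒(v)⇒(vi) are trivial. Each of (i) and (iii) implies (v), since the adjoint of an embedding is surjective by the Hahn–Banach theorem.

(vi)⇒(viii). By Theorem 2.4, $X$ is a metrizable compactum. By Lemma 3.6 and Hurewicz's theorem, it is a countable union of finite-dimensional compacta.

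So (i)–(vi) and (viii) are equivalent, and together they give (vii).

(vii)⇒(viii). The identity map $V(I)\to L(I)$ is a continuous bijection. By Lemma 3.3, $L(I)$ is therefore a countable union of finite-dimensional metrizable compacta. A compact subspace of it is strongly countable-dimensional and has a countable network, so it is metrizable. ∎

**Theorem 4.3.** *With $\mathbb R$ in place of $I$, each of conditions (i)–(v) of Theorem 4.2 holds if and only if $X$ is a strongly countable-dimensional submetrizable $k_\omega$-space.*

*Proof.* As before, each condition implies (v), and necessity is then Theorem 1.3(c).

For sufficiency we use the gluing argument of [6] and keep track of openness. Let $(K_n)$ be a $k_\omega$-decomposition of $X$. Each $K_n$ is a strongly countable-dimensional metrizable compactum. Let $e_n:C_p(K_n)\to C_p(K_{n+1})$ be extension operators from Theorem 2.5. Given $(f_n)\in\prod C_p(K_n)$, put
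$$h_1=f_1,\qquad h_{n+1}=f_{n+1}+e_n\bigl(h_n-f_{n+1}|_{K_n}\bigr).$$
Each $h_{n+1}$ extends $h_n$, so these functions define an element of $C(X)$. The resulting continuous linear map $\prod C_p(K_n)\to C_p(X)$ has the continuous linear section $f\mapsto(f|_{K_n})$. Hence it is an open surjection.

The restriction map $C_p(\mathbb R)\to\prod_nC_p([2n,2n+1])$ also has a continuous linear section, so it is an open surjection too. Between these two maps insert the product of open surjections $C_p([2n,2n+1])\to C_p(K_n)$ given by Theorem 4.2. The composite proves (iv), and Theorem 2.3 gives the other conditions. ∎

**Corollary 4.4.** *Let $Y$ be a metrizable compactum, and let $C_p(X)$ be a uniformly continuous image of $C_p(Y)$. If $Y$ is zero-dimensional, so is $X$. If $Y$ is strongly countable-dimensional, so is $X$.*

*Proof.* Both properties pass to finite powers of $Y$. Apply Theorem 2.4, Lemma 3.6, Hurewicz's theorem and the sum theorem. ∎

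**Corollary 4.5.** *A metrizable compactum $Y$ can replace $I$ in conditions (i)–(vi) of Theorem 4.2 if and only if $Y$ is strongly countable-dimensional and contains an arc.*

*Proof.* Suppose $Y$ has both properties. Restriction to an arc is an open surjection $C_p(Y)\to C_p(I)$, by Theorem 2.5. So (viii) implies (iv) for $Y$. Corollary 4.4 gives (vi)⇒(viii), and the remaining implications are unchanged.

Conversely, taking $X=Y$ shows that $Y$ is strongly countable-dimensional. Taking $X=I$, Lemma 3.6 and Baire's theorem give a finite-to-one map of a nondegenerate interval into a power of $Y$. Some coordinate of this map is a nonconstant path, and the image of that path contains an arc. ∎

**Remark 4.6.** Take $q$ large in Lemma 3.4. Then the open surjection in Theorem 4.2(iv) is positive, preserves constants, and gives each $f$ a preimage of norm at most $(1+\varepsilon)\|f\|$. This holds for every $\varepsilon>0$ and every fd-height.

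One cannot take $\varepsilon=0$ when $\dim X\ge2$. Indeed, $T^*$ would then be an isometry. The measures $\mu_x=T^*\delta_x$ would satisfy $\|\mu_x\pm\mu_y\|=2$ for $x\neq y$, and so would have pairwise disjoint supports. Supports depend lower semicontinuously on $x$. Hence each set $\{x:|\operatorname{supp}\mu_x|=n\}$ is an $F_\sigma$, and $x\mapsto\min\operatorname{supp}\mu_x$ is a continuous injection of it into $I$. The sum theorem would give $\dim X\le1$.

**Remark 4.7.** Condition (vi) cannot be added to Theorem 4.3, and compactness of $Y$ cannot be omitted from Corollary 4.4.

Let $E$ be a separable Banach space. Choose Lipschitz paths $\gamma_0:\mathbb R\to E$ with dense range, and $\gamma:\mathbb R\to E$ whose range is a dense subset of the unit ball. The map
$$g\mapsto\gamma_0(g(0))+\sum_{n\ge1}2^{1-n}\gamma(g(n))$$
is uniformly continuous from $C_p(\mathbb R)$ to $E$. It is onto, by successive approximation. Taking $E=C(X)$ shows that $C_p(X)$ is a uniformly continuous image of $C_p(\mathbb R)$ for every metrizable compactum $X$, including the Hilbert cube.

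**Remark 4.8.** The results answer the following published questions.

- [16, Problem 4.4] asks for a description of the spaces $X$ such that $C_p(X)$ is a continuous linear image of $C_p(I)$. It is given by Theorem 4.2.
- [6, Question (1)] asks whether every strongly countable-dimensional metrizable compactum is such a space. **Yes**, and the surjection can be chosen open.
- [6, Question (2)] asks whether such a space must have finite fd-height. **No.** Take compacta of fd-height $1,2,3,\dots$, as constructed in [6], and form the one-point compactification of their sum.
- [7, Question 4.1] asks whether uniformly continuous surjections of $C_p$-spaces over metrizable compacta preserve zero-dimensionality and strong countable-dimensionality. **Yes**, in both cases, by Corollary 4.4.

## References

Statement numbers in [6], [7] and [15] refer to the arXiv versions.

1. J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951), 353–367.
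2. R. Engelking, *Theory of Dimensions, Finite and Infinite*, Heldermann, 1995.
3. A. Eysen, A. Leiderman and V. Valov, *Linear and uniformly continuous surjections between $C_p$-spaces over metrizable spaces*, arXiv:2408.01870.
4. S. S. Gabriyelyan and S. A. Morris, *Free topological vector spaces*, Topology Appl. 223 (2017), 30–49.
5. S. S. Gabriyelyan and S. A. Morris, *Embedding into free topological vector spaces on compact metrizable spaces*, Topology Appl. 233 (2018), 33–43.
6. P. Gartside and Z. Feng, *Spaces $\ell$-dominated by $I$ or $\mathbb R$*, Topology Appl. 219 (2017); arXiv:1510.05589.
7. R. Górak, M. Krupski and W. Marciszewski, *On uniformly continuous maps between function spaces*, Fund. Math. 246 (2019); arXiv:1710.10510.
8. S. P. Gul'ko, *On uniform homeomorphisms of spaces of continuous functions*, Proc. Steklov Inst. Math. 193 (1993), 87–93.
9. T. Hedberg, *The Kolmogorov superposition theorem*, Appendix II in H. S. Shapiro, *Topics in Approximation Theory*, Lecture Notes in Math. 187, Springer, 1971.
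10. E. Hrushovski, *A new strongly minimal set*, Ann. Pure Appl. Logic 62 (1993), 147–166.
11. J.-P. Kahane, *Sur le théorème de superposition de Kolmogorov*, J. Approx. Theory 13 (1975), 229–234.
12. E. Katz, S. A. Morris and P. Nickolas, *Characterization of bases of subgroups of free topological groups*, J. London Math. Soc. (2) 27 (1983), 421–426.
13. A. N. Kolmogorov, *On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition*, Amer. Math. Soc. Transl. (2) 28 (1963), 55–59.
14. A. Leiderman and S. A. Morris, *Embeddings of free topological vector spaces*, Bull. Aust. Math. Soc. 101 (2020), 311–324.
15. A. G. Leiderman, S. A. Morris and V. G. Pestov, *The free abelian topological group and the free locally convex space on the unit interval*, J. London Math. Soc. (2) 56 (1997), 529–538; arXiv:funct-an/9212001.
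16. M. Levin, *A property of $C_p[0,1]$*, Trans. Amer. Math. Soc. 363 (2011), 2295–2304.
17. J. Mack, S. A. Morris and E. T. Ordman, *Free topological groups and the projective dimension of a locally compact abelian group*, Proc. Amer. Math. Soc. 40 (1973), 303–308.
18. S. A. Morris, *Varieties of topological groups II*, Bull. Austral. Math. Soc. 2 (1970), 1–13.
19. H. H. Schaefer, *Topological Vector Spaces*, Springer, 1971.
20. S. Świerczkowski, *Topologies in free algebras*, Proc. London Math. Soc. (3) 14 (1964), 566–576.
21. V. V. Uspenskii, *A characterization of compactness in terms of the uniform structure in a space of functions*, Uspekhi Mat. Nauk 37 (1982), no. 4, 183–184.
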